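# A short proof that graphs of Ore-degree at most nine are strongly 28-edge-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kong and Xue proved that every loopless multigraph in which adjacent vertices have degree sum at most nine has strong chromatic index at most 28. We give a short, self-contained proof by greedy coloring. With one more paragraph, it gives the same bound for list coloring.

## 1. Introduction

Graphs are finite and loopless. Parallel edges are allowed and are counted in the degree $d(x)$. Two distinct edges *conflict* if they share an end, or if some edge joins an end of one to an end of the other. A *strong edge-coloring* gives conflicting edges different colors, and the *strong chromatic index* $\chi'_s(G)$ is the least number of colors in such a coloring. The *Ore-degree* of $G$ is $\theta(G)=\max_{xy\in E(G)}(d(x)+d(y))$, or $0$ if $G$ has no edges.

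For simple graphs with $\theta$ at most $5,6,7,8$, the known bounds on $\chi'_s$ are $7$ (Wu and Lin [13]), $10$ (Nakprasit and Nakprasit [9]; also [3]), $15$ (Chen, Huang, Yu and Zhou [3]) and $21$ (Chen, Chen, Zhao and Zhou [2]). For large $\theta$, Wang [12] proved the bound $0.33332\,\theta^2$. For $\theta=9$, a conjecture in [3] predicts $24$, and the best known result is the following.

**Theorem 1** (Hu, Kong and Xue [6]). *Every finite loopless multigraph $G$ with $\theta(G)\le 9$ satisfies $\chi'_s(G)\le 28$.*

To my knowledge, the proof in [6] is the only previous one. It follows the method of Huang, Santana and Yu [7]. It first shows that a minimal counterexample has no small edge-cut and, by a long case analysis using Hall's theorem, has girth at least six. It then precolors some edges near a vertex. These edges may cut part of the graph off from a greedy ordering, and a second long analysis colors the two parts separately and fits the colorings together.

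**What is new.** We give a proof of Theorem 1 that needs neither analysis and uses no outside result. It rests on two observations.

* The vertex can be chosen so that deleting four of its neighbors leaves the graph connected. Then nothing is cut off.
* It suffices to precolor edges leading to vertices of degree five. These vertices are pairwise nonadjacent, so 5-cycles are harmless. The 4-cycles are paid for by the conflicts they remove.

We never permute colors, and so we also obtain the following strengthening, which appears to be new.

**Theorem 2.** *Let $G$ be a finite loopless multigraph with $\theta(G)\le9$, and give each edge $e$ a list $L(e)$ of $28$ colors. Then $G$ has a strong edge-coloring in which every edge receives a color from its list.*

**Credit for ideas.** The plan is that of Lovász's proof of Brooks' theorem [8]: repeat colors next to a root without disconnecting the graph, then color greedily towards the root. Rooted greedy orders for strong edge-coloring were used by Andersen [1] and Cranston [4], and precoloring near the root appears in [6, 7]. The counting in Section 2 and the reductions in Step 1 are variants of those in [6]. Step 2 uses the well-known fact that $K_4$ minus an edge is degree-choosable [5], which we reprove. Maximizing a component, as in Step 3, is a standard way to find non-separating subgraphs; compare [10]. Trading private neighbors against 4-cycles, as in Step 5, also appears in Wang's work on maximum degree six [11].

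## 2. Counting available colors

Let $\theta(G)\le9$. The *star* of a vertex is the set of edges at that vertex, and a *$k$-vertex* is a vertex of degree $k$. Let $C(e)$ be the set of edges that conflict with $e$.

Let $e=xy$. For each edge $g\ne e$ at $x$, write down the star of the other end of $g$. Do the same at $y$. We call the resulting multiset of edges the *tally* of $e$. It contains every edge of $C(e)$, and its size is at most

$$
(d(x)-1)(9-d(x))+(d(y)-1)(9-d(y))=32-(d(x)-5)^2-(d(y)-5)^2\le 31. \tag{1}
$$

So the *slack* $s(e)=31-|C(e)|$ is nonnegative.

A *partial coloring* assigns colors from $\{1,\dots,28\}$ to some of the edges, so that edges that conflict in $G$ get different colors. For an uncolored edge $e$, let

* $u(e)$ be the number of uncolored edges in $C(e)$;
* $r(e)$ be the number of colored edges in $C(e)$ minus the number of colors on them.

The number $r(e)$ is nonnegative and never decreases as more edges are colored. Exactly $31-s(e)-u(e)-r(e)$ colors are forbidden for $e$, so

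$$
e \text{ has } s(e)+u(e)+r(e)-3 \text{ available colors.} \tag{2}
$$

**Finishing rule.** *Suppose that the uncolored edges form the star of a vertex, and that they can be numbered $e_1,e_2,\dots$ so that $s(e_i)+r(e_i)\ge 5-i$ for all $i$. Then the coloring can be completed.*

Indeed, color these edges in reverse order. When $e_i$ is reached we have $u(e_i)=i-1$, so (2) provides a color.

## 3. Proof of Theorem 1

Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected and has an edge. For every vertex $x$, the graph $G-x$ can be colored. Since $G-x$ is an induced subgraph, this gives a partial coloring of $G$. By the finishing rule,

$$
\text{no star can be numbered } e_1,e_2,\dots \text{ so that } s(e_i)\ge 5-i \text{ for all } i. \tag{3}
$$

**Step 1.** *All degrees are $4$ or $5$, and $G$ is simple and triangle-free.*

*Proof.* Suppose that $d(x)\le3$. By (1), every edge at $x$ has slack at least $3$. Let $y$ be a neighbor of $x$ of largest degree, say $k$. The tally of $xy$ has size at most $2k+(k-1)(9-k)=27-(k-6)^2$, so $s(xy)\ge4$. This contradicts (3). Hence all degrees are $4$ or $5$. Note that no two 5-vertices are adjacent.

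Suppose that parallel edges join $x$ and $y$, and let $e$ be any edge at $x$. The tally of $e$ contains a copy of the star of $y$ written down from $x$. Every member of this copy, except possibly $e$, is also tallied elsewhere: through a second parallel edge if $e$ is not at $y$, and from $y$ otherwise. So every edge at $x$ has slack at least $4$, contradicting (3).

Suppose that $xyz$ is a triangle. We may assume that $d(x)=d(y)=4$. The tally of $xy$ contains the star of $z$ twice, and the tally of $xz$ contains the star of $y$ twice. So these two edges have slack at least $4$. For each of the other two edges at $x$, the tally contains $yz$ twice, and it has size at most $30$ because (1) allows five edges for the star of $y$. The slacks at $x$ are therefore at least $4,4,2,2$, contradicting (3). ∎

Call an edge *light* if both its ends are 4-vertices. An end of $e$ of degree $5$ contributes $16$ entries to the tally of $e$. An end of degree $4$ contributes $15$, minus one for each light edge other than $e$ at that end. Also, the edge opposite $e$ in a 4-cycle is tallied twice. Hence

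$$
s(e)\ \ge\ \#\{\text{light edges equal to } e \text{ or sharing an end with } e\}+\#\{\text{4-cycles through } e\}. \tag{4}
$$

Call a 4-vertex *special* if it is incident with at least three light edges.

**Step 2.** *Every 4-vertex is adjacent to a 5-vertex, and every 5-vertex has at most one special neighbor.*

*Proof.* Let $w$ be special. Every edge at $w$ has slack at least $3$ by (4), and hence exactly $3$ by (3). By (4) again, $w$ is incident with exactly three light edges, and their other ends are incident with no further light edge. This proves the first assertion. It also shows that, in the subgraph induced by the 4-vertices, the component containing $w$ is a $K_{1,3}$ with center $w$.

Suppose that a 5-vertex $v$ has distinct special neighbors $w$ and $w'$. Put $e=vw$ and $e'=vw'$, and choose light edges $f$ at $w$ and $f'$ at $w'$. The edges $f$ and $f'$ lie in different components of that induced subgraph, so they do not conflict. Every other two of $e,e',f,f'$ do conflict.

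Color $G-w$, and then color the three light edges at $w$. This is possible by (2), since each has slack $3$ and conflicts with the uncolored edge $e$. Now uncolor $e',f,f'$. By (2), we can choose sets of available colors of sizes exactly $3,3,2,2$ for $e,e',f,f'$, respectively.

Color $f$ and $f'$ using at most one color from the set of $e$. To do so, use a common color if their two sets meet; otherwise, one of their four colors lies outside the set of $e$. We can then color $e'$, and finally $e$. This colors $G$, a contradiction. ∎

**Step 3.** *Some 5-vertex $v$ has a set $T$ of four neighbors such that $G-T$ is connected.*

*Proof.* By Step 2, there is a 5-vertex. Choose a 5-vertex $v$, a set $T$ of four of its neighbors, and a component $K$ of $G-T$, so that $K$ has as many vertices as possible. Since $G$ is connected, some $t\in T$ has a neighbor in $K$.

Suppose that $G-T$ has another component. As $T$ contains only 4-vertices, Step 2 shows that this component contains a 5-vertex $v'$. Let $T'$ consist of four neighbors of $v'$ other than $t$. No neighbor of $v'$ lies in $K$, so $V(K)\cup\{t\}$ induces a connected subgraph of $G-T'$. This contradicts the choice of $K$. ∎

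Fix such $v$ and $T$.

**Step 4.** *Let $P$ be a set of edges, each joining $T$ to a 5-vertex other than $v$, and no two sharing a 5-vertex. Then every partial coloring with domain $P$ extends to all the edges not at $v$.*

*Proof.* Every vertex outside $T$ is incident with at least four edges not in $P$. Since $G-T$ is connected, we can order $V(G)$ as $z_1=v,z_2,\dots,z_n$, with $T$ last, so that every $z_k$ with $k\ge2$ has an earlier neighbor outside $T$.

For $k=n,n-1,\dots,2$, color one at a time the edges not in $P$ whose earlier end is $z_k$. To see that this is possible, let $e$ be such an edge, and let $z\notin T$ be an earlier neighbor of $z_k$. The edges at $z$ that are not in $P$ are different from $e$, conflict with $e$, and are still uncolored. Thus $u(e)\ge4$, and (2) provides a color. ∎

**Step 5.** *$G$ can be colored.*

*Proof.* Write $T=\{w_1,w_2,w_3,w_4\}$, let $w_5$ be the fifth neighbor of $v$, and put $e_i=vw_i$. For $i\le4$, let $B_i$ be the set of 5-vertices other than $v$ that are adjacent to $w_i$. There are $3-|B_i|$ light edges at $w_i$, and each $x\in B_i\cap B_j$ with $j\ne i$ gives a 4-cycle $vw_ixw_j$. So (4) yields

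$$
s(e_i)\ \ge\ 3-|B_i|+\sum_{j\le 4,\ j\ne i}|B_i\cap B_j|\qquad(i\le4). \tag{5}
$$

Suppose that the sets $B_i$ form a chain, say $B_1\subseteq B_2\subseteq B_3\subseteq B_4$. Then $B_2\neq\varnothing$, since $w_1$ and $w_2$ are not both special. By (5), the slacks of $e_1,e_2,e_3,e_4$ are at least $3,4,4,2$. After reordering, this contradicts (3). So the sets $B_i$ do not form a chain.

Call two edges $w_ix$ and $w_jy$ a *good pair* if $x\in B_i\setminus B_j$ and $y\in B_j\setminus B_i$. We have just shown that a good pair exists. The two edges of a good pair do not conflict. Indeed, their four ends are distinct, $w_iy$ and $w_jx$ are nonedges by definition, $w_iw_j$ is a nonedge because $G$ is triangle-free, and $xy$ is a nonedge because $x$ and $y$ are 5-vertices.

Call a vertex *private* if it lies in exactly one of $B_1,\dots,B_4$. Let $h_i$ be the number of private vertices in $B_i$, and number $T$ so that $h_1\le h_2\le h_3\le h_4$. By (5), we have $s(e_i)\ge 3-h_i$ for $i\le 4$. We select good pairs as follows.

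* If $h_3\ge1$, use distinct private vertices to form $h_1$ good pairs at $w_1,w_2$ and $h_3$ good pairs at $w_3,w_4$.
* If $h_3=0$, select any one good pair.

In both cases the number $p$ of selected pairs satisfies $p\ge h_1+1$ and $h_3\le p\le 6$. Therefore

$$
s(e_1)+p\ge4,\qquad s(e_2)+p\ge3,\qquad s(e_3)+p\ge3,\qquad p\ge1. \tag{6}
$$

The union $P$ of the selected pairs satisfies the hypothesis of Step 4, and every edge of $P$ conflicts with every $e_i$.

Give each selected pair its own color, used on both of its edges. Then $r(e_i)\ge p$ for all $i$. Step 4 extends this coloring to all the edges not at $v$, and by (6) the finishing rule completes it. ∎

Step 5 contradicts the choice of $G$, and Theorem 1 follows.

## 4. Proof of Theorem 2

Require each colored edge to have a color from its list. Redefine $r(e)$ as the number of colored edges in $C(e)$ minus the number of colors *of $L(e)$* on them. This number is still nonnegative and never decreases as more edges are colored, and (2) and the finishing rule still hold. Take a counterexample $(G,L)$ with the fewest vertices. Section 3 applies word for word until the last paragraph of Step 5, where a selected pair may have no common color. We replace that paragraph as follows.

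Color the selected pairs one at a time. We claim that each pair $\{f,f'\}$ can be colored so that $r$ increases on any three prescribed edges at $v$.

Any two edges of $P$ at different vertices of $T$ form a good pair, so each edge of $P$ conflicts with at most two others in $P$. Hence the sets $A$ and $A'$ of colors available for $f$ and $f'$ have size at least $26$. If they meet, use a common color. If they are disjoint, then for each prescribed edge $e$ the number of choices in $A\times A'$ with both colors in $L(e)$ is

$$
|A\cap L(e)|\cdot|A'\cap L(e)|\le 14^2 .
$$

Since $3\cdot14^2<26^2$, some choice uses at most one color from each of the three prescribed lists. This proves the claim.

Prescribe $e_1,e_2,e_4$ for the first pair and $e_1,e_2,e_3$ for all the others. Then $r(e_1),r(e_2)\ge p$, $r(e_3)\ge p-1$ and $r(e_4)\ge1$. By (6), we have $s(e_i)+r(e_i)\ge5-i$ for all $i$. Step 4 and the finishing rule now complete the coloring, a contradiction. ∎
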